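\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\vep}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ov}{\overline}
\newcommand{\wi}{\widetilde}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Rt}{\operatorname{Re}}
\newcommand{\I}{\operatorname{Im}}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{\bf On optimal stability in recovering a conductivity inclusion by local boundary measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how stably an inclusion in a conducting body in $\R^n$, $n\ge2$, is determined by the
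Dirichlet-to-Neumann map on an arbitrary open part of the boundary. The dependence is known to be
logarithmic for inclusions of class $C^{1,\alpha}$, but the exponent has remained undetermined.
We show that data with error $\vep$ determine an inclusion of class $C^s$, $s>1$, with an unknown
conductivity of class $C^{s-1}$, to within $C|\log\vep|^{-s}$. This rate is attained for every $s$ and $n$.
We also show that a Lipschitz inclusion with an unknown bounded measurable anisotropic conductivity is
determined to within $C|\log\vep|^{-2\theta/\pi}$, where $\theta$ is the half-aperture of its exterior cones.
In the plane this exponent is optimal as well. The proofs combine a monotonicity estimate
near the interface with singular sources whose position is made complex.
\end{abstract}

\section{Introduction}\label{sec1}

Electrical impedance tomography looks for defects inside a body by measuring voltages and currents on its
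surface. In the basic model the defect is an inclusion $D$ whose conductivity differs from that of the
surrounding material. Recovering $D$ is severely ill-posed. It is therefore important to know the exact rate
at which the accuracy of the shape improves as the error $\vep$ in the data decreases.

Uniqueness for this problem was proved by Isakov \cite{I88} with singular solutions, and it can also be obtained
from monotonicity \cite{HU13}. Alessandrini and Di Cristo \cite{AD05} proved the estimate
$d_H(\pa D_1,\pa D_2)\le C|\log\vep|^{-\eta}$ for inclusions of class $C^{1,\alpha}$ with a known constant
conductivity. Their result was extended to variable conductivities and local data \cite{D07}, to a class of
anisotropic conductivities \cite{DR17} and to elasticity \cite{ADMR14}; see also the recent paper \cite{FMRS26}
on elastic waves. In these estimates $\eta$ is an unspecified positive number, and the boundary of the inclusion is
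at least $C^{1,\alpha}$. In the plane, a logarithmic $L^2$ estimate is available for scalar conductivities with
fractional Sobolev regularity \cite{CFR10}. For finite-dimensional families, such as polygons and polyhedra,
the dependence is Lipschitz \cite{ABFV22,Dai26}. In the opposite direction, Di Cristo and Rondi \cite{DR03}
adapted the entropy argument of Mandache \cite{M01} to show that the logarithm cannot be avoided in any class of
finite smoothness; see \cite{KRS21} for a general theory. A wide gap separates the exponents excluded in this way
from those that have been proved. As far as we know, the optimal exponent has not been found for any of these
classes, and no estimate is known for general Lipschitz inclusions when $n\ge3$.

In this paper we address both questions, with measurements on an arbitrary open part of the boundary.
For inclusions of class $C^s$, $s>1$, we prove that the optimal exponent is exactly $s$ in every dimension
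(Theorems \ref{thm4.4} and \ref{thm5.1}). The conductivity inside the inclusion is allowed to be an unknown
function of class $C^{s-1}$, and its values on the interface are recovered with the optimal exponent $s-1$.
For inclusions with Lipschitz constant $L$ we prove a logarithmic estimate with the exponent
$(2/\pi)\arctan(1/L)$ (Theorem \ref{thm4.3}). Here the conductivity inside is an unknown bounded measurable
matrix with a definite jump. At this regularity the conductivity itself is not determined, even when it is
scalar and $n=3$ \cite{O26}. In the plane we show that this exponent cannot be increased
(Theorem \ref{thm5.2}), so no single exponent serves all Lipschitz classes. For $n\ge3$ we show only that the
best exponent in the Lipschitz class lies between the stated one and $1$.

A related uniqueness argument is that of Zhu, Yang and Zhang \cite{ZYZ19}, which builds on \cite{YZZ18}.
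They observe that two scatterers with equal data give rise to a well-posed coupled system in a small domain lying
in one scatterer and outside the other. The a priori estimate for that system is then violated by a dipole
approaching the interface. Our lower bound for Lipschitz inclusions resembles this argument, with a small domain that has the size of
the distance between the inclusions. Its energy estimate is supplied by the monotonicity inequalities of
\cite{KSS97,Ik98}, and the mismatch of the data enters through one value of the kernel used in \cite{AD05}.
Two further steps give the optimal exponents. First, we let the source move along a complex line. The
holomorphic continuation of harmonic functions is classical \cite{ACL83} and was used for stability in
\cite{I92}. Here it reduces the propagation of smallness to a harmonic measure in a plane domain shaped like the
exterior of the inclusion, with no loss from the second variable of the kernel. Second, for smooth inclusions we
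keep the source much farther from the interface than the two interfaces are from each other, and we detect their
separation by a scaling argument in the spirit of \cite{S97}.

Section \ref{sec2} fixes the notation and the classes of inclusions. Section \ref{sec3} contains the estimates
for singular solutions and the propagation of smallness. The two stability theorems are proved in
Section \ref{sec4}, and the examples showing optimality are constructed in Section \ref{sec5}.

\section{The model problem}\label{sec2}

We begin with some notation and a standard lemma, and then state the inverse problem.

\subsection{Preliminaries}\label{sec2.1}

Let $n\ge2$. We write $x=(x',x_n)\in\R^n$, denote by $B_r(x)$ the open ball and by $d_H$ the Hausdorff distance,
and let $\Phi$ be the fundamental solution of $-\Delta$. For $s=l+\alpha>1$, with $l\in\mathbb N$ and
$0<\alpha\le1$, we put $C^s=C^{l,\alpha}$ and $C^{s-1}=C^{l-1,\alpha}$. Square brackets denote the H\"older
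seminorm of highest order. A smooth function $K(x,y)$ is \emph{separately harmonic} if it is harmonic in each
variable.

The next lemma follows by iterating the three-spheres inequality (see \cite{ARRV09}), first in $x$ and then in $y$.

\begin{lemma}\label{lem2.1}
Let $E\subset\R^n$ be connected, with diameter at most $T\rho$, where $T\ge1$. Let $E_\rho$ be its
$\rho$-neighbourhood. Suppose that $K$ is separately harmonic and $|K|\le A$ in $E_\rho\times E_\rho$, and that
$|K|\le\eta\le A$ in $B\times B$ for a ball $B$ of radius $\rho/T$ centred on $E$. Then
$|K|\le CA(\eta/A)^\vartheta$ in $E_{\rho/2}\times E_{\rho/2}$, where $C,\vartheta>0$ depend only on $n$ and $T$.
\end{lemma}

\subsection{The mathematical formulation}\label{sec2.2}

Let $\Om\subset\R^n$ be a bounded Lipschitz domain and $\Sigma\subset\pa\Om$ a nonempty open set. Fix $r_0\in(0,1)$,
$L>0$ and $\lambda>2$. The class $\mathcal L$ consists of the pairs $(D,\g)$ with the following properties.
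\begin{enumerate}
\item[(A1)] $D\subset\Om$ is open and nonempty, $\dist(D,\pa\Om)\ge2r_0$, and $\Om\setminus\ov D$ is connected.
\item[(A2)] For each $z\in\pa D$ there are Cartesian coordinates centred at $z$ in which $D$ coincides with
$\{x_n<\varphi(x')\}$ in the cylinder $\{|x'|<r_0,\ |x_n|<(L+1)r_0\}$. Here $\varphi(0)=0$ and $\varphi$ has
Lipschitz constant at most $L$.
\item[(A3)] $\g$ is a measurable symmetric matrix function with $\lambda^{-1}I\le\g\le\lambda I$, and $\g=I$
outside $D$. On each component of $D$, either $\g\ge(1+\lambda^{-1})I$ or $\g\le(1-\lambda^{-1})I$.
\end{enumerate}
The exterior cones provided by (A2) have half-aperture
\[
\theta:=\arctan(1/L)\in(0,\pi/2).
\]
For $s>1$, the subclass $\mathcal C^s\subset\mathcal L$ is defined by one more condition.
\begin{enumerate}
\item[(A4)] In (A2) one can take $\na\varphi(0)=0$ and $\|\varphi\|_{C^s}\le\lambda$. Moreover, $\g=kI$ in $D$ for a
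scalar function $k$ with $\|k\|_{C^{s-1}(\R^n)}\le\lambda$.
\end{enumerate}
Unless stated otherwise, the positive constants $C,c,\vartheta$ depend only on $\Om,\Sigma,r_0,L,\lambda$ and, for
the class $\mathcal C^s$, on $s$.

Let $X$ be the closure in $H^{1/2}(\pa\Om)$ of the functions compactly supported in $\Sigma$. For $f\in X$, let
$u\in H^1(\Om)$ solve
\[
\dive(\g\na u)=0\quad\text{in }\Om,\qquad u=f\quad\text{on }\pa\Om.
\]
The local Dirichlet-to-Neumann map $\Lambda_\g:X\to X'$ is given by
$\langle\Lambda_\g f,g\rangle=\int_\Om\g\na u\cdot\na v\,dx$, where $v\in H^1(\Om)$ has trace $g$.
If $u_j$ is the solution for $\g_j$ with trace $f_j\in X$, then
\begin{equation}\label{2.1}
\langle(\Lambda_{\g_1}-\Lambda_{\g_2})f_1,f_2\rangle=\int_\Om(\g_1-\g_2)\na u_1\cdot\na u_2\,dx.
\end{equation}
Throughout Sections \ref{sec2}--\ref{sec4} we consider $(D_1,\g_1),(D_2,\g_2)\in\mathcal L$ with
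\begin{equation}\label{2.2}
\|\Lambda_{\g_1}-\Lambda_{\g_2}\|_{X\to X'}\le\vep,\qquad0<\vep<1/2,
\end{equation}
and we seek to bound $\delta:=d_H(\ov{D_1},\ov{D_2})$ in terms of $\vep$.

Fix a ball of radius less than $r_0$, centred on $\Sigma$, whose closure meets $\pa\Om$ only in $\Sigma$. Let
$\wi\Om$ be its union with $\Om$, and fix a ball $B^*$ with closure in $\wi\Om\setminus\ov\Om$. The trace on $\pa\Om$
of a function in $H^1_0(\wi\Om)$ belongs to $X$. We also put $\Om_0:=\{x\in\Om:\dist(x,\pa\Om)\ge r_0\}$ and
$L_1:=\sqrt{1+L^2}$.

\begin{lemma}\label{lem2.2}
Let $(D,\g)\in\mathcal L$.
\begin{enumerate}
\item[{\rm(a)}] For each $\rho_1>0$ there is $\rho_2>0$, independent of $D$, with the following property. Every
$x\in\Om_0$ with $\dist(x,D)\ge\rho_1$ can be joined to the centre of $B^*$ by a path whose $\rho_2$-neighbourhood
lies in $\wi\Om\setminus\ov D$.
\item[{\rm(b)}] In the coordinates of {\rm(A2)}, $\dist(x,D)\ge(x_n-\varphi(x'))/L_1$ for $|x|<r_0/2$.
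\item[{\rm(c)}] $d_H(\pa D_1,\pa D_2)\le C\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a bounded connected Lipschitz domain, the points at distance greater than $r$ from the boundary form a connected
set for all $r$ below a threshold that depends only on the Lipschitz character \cite[Section 5]{ARRV09}. Apply this
to $\Om\setminus\ov D$ and add a fixed path through $\Sigma$ to obtain (a). Part (b) is immediate from (A2).

For (c) we may assume that $\delta$ is small. Let $z\in\pa D_1$. By (b), the point $z+2L_1\delta e_n$ is at distance
at least $2\delta$ from $D_1$, so it is not in $\ov{D_2}$. Since $z$ is within $\delta$ of $\ov{D_2}$, it is within
$C\delta$ of $\pa D_2$. Now exchange the two inclusions.
\end{proof}

\section{Singular solutions of the forward problem}\label{sec3}

In this section we introduce the fields generated by multipoles outside the inclusions. We then estimate how the
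smallness of the data is transmitted to sources near the interface.

\subsection{Estimates of singular solutions}\label{sec3.1}

Let $G_0$ be the Dirichlet Green function of $-\Delta$ in $\wi\Om$. The difference $G_0(x,y)-\Phi(x-y)$ has bounded
derivatives of all orders on $\Om_0\times\Om_0$. Fix a unit vector $e$ and an integer $m\ge1$, and put
\[
p:=2m+n-2,\qquad u_0^y:=(e\cdot\na_y)^mG_0(\cdot,y).
\]
For $y\in\wi\Om\setminus\ov{D_j}$ define $u_j^y:=u_0^y+w_j^y$, where $w_j^y\in H^1_0(\wi\Om)$ solves
\begin{equation}\label{3.1}
\int_{\wi\Om}\g_j\na w_j^y\cdot\na v\,dx=-\int_{D_j}(\g_j-I)\na u_0^y\cdot\na v\,dx
\qquad\forall v\in H^1_0(\wi\Om).
\end{equation}
Thus $u_j^y$ is the corresponding derivative of the Green function for $\g_j$. For $x,y\in\Om_0$ with
$\dist(y,D_j)\ge d>0$ we have
\begin{equation}\label{3.2}
|\na u_0^y(x)|\le C|x-y|^{1-n-m},\qquad
\|\na w_j^y\|_{L^2(\wi\Om)}^2\le C\int_{D_j}|\na u_0^y|^2dx\le Cd^{-p}.
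\end{equation}
Constants may depend on $m$, but not on $e$. The two media are compared through the kernel
\begin{equation}\label{3.3}
K_m(x,y):=\int_{D_1\cup D_2}(\g_1-\g_2)\na u_1^x\cdot\na u_2^y,
\qquad x,y\in\wi\Om\setminus(\ov{D_1}\cup\ov{D_2}).
\end{equation}
It is separately harmonic, because $u_0^y$ is harmonic in $y$ and \eqref{3.1} is linear. By \eqref{3.2},
\begin{equation}\label{3.4}
|K_m(x,y)|\le Cd^{-p}\quad\text{if $x,y\in\Om_0$ are at distance at least $d$ from $D_1\cup D_2$}.
\end{equation}

\begin{lemma}\label{lem3.1}
\begin{enumerate}
\item[{\rm(a)}] Suppose that $x$ is joined to the centre of $B^*$ by a path whose $\rho$-neighbourhood lies in
$\wi\Om\setminus(\ov{D_1}\cup\ov{D_2})$. Then $|K_m|\le C\vep^\vartheta$ in $B_{\rho/4}(x)\times B_{\rho/4}(x)$,
where $C$ and $\vartheta$ depend also on $\rho$.
\item[{\rm(b)}] For each $\rho_1>0$ there are $\delta_0,R_1,C,\vartheta>0$ such that $|K_m|\le C\vep^\vartheta$ in
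$B_{2R_1}(x)\times B_{2R_1}(x)$ whenever $\delta\le\delta_0$, $x\in\Om_0$ and $\dist(x,D_2)\ge\rho_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in B^*$ the function $u_j^y$ solves the homogeneous equation in $\Om$, and its trace is bounded in $X$.
Hence $|K_m|\le C\vep$ in $B^*\times B^*$ by \eqref{2.1}. By \eqref{3.1}, $K_m$ is bounded by a constant depending on
$\rho$ when both variables lie in the $\rho/2$-neighbourhood of the path. Lemma \ref{lem2.1} gives (a).
For (b), take the path of Lemma \ref{lem2.2}(a) for $D_2$. If $\delta\le\rho_2/2$, its $\rho_2/2$-neighbourhood
avoids $\ov{D_1}$ as well, and (a) applies.
\end{proof}

For the class $\mathcal C^s$ we need pointwise bounds. Fix a non-integer $\sigma$ with $\max(1,s/2)<\sigma<s$.
We use the Schauder estimate for transmission problems \cite{LU68,XB13}: if $(D,\g)\in\mathcal C^s$ and
$\dive(\g\na v)=0$ in a ball $B_{2r}\subset\Om$ with $2r\le r_0$, then
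\begin{equation}\label{3.5}
\|\na v\|_{L^\infty(B_r)}+r^{\sigma-1}\big([\na v]_{C^{\sigma-1}(B_r\cap D)}
+[\na v]_{C^{\sigma-1}(B_r\setminus\ov D)}\big)\le Cr^{-n/2}\|\na v\|_{L^2(B_{2r})}.
\end{equation}

\begin{lemma}\label{lem3.2}
Let $(D_j,\g_j)\in\mathcal C^s$ and $m>s$. If $x,y\in\Om_0$, $x\notin\pa D_j$, $\dist(y,D_j)\ge d$ and $|x-y|\ge d$,
then
\[
|\na u_j^y(x)|\le Cd^{\sigma-m}|x-y|^{1-n-\sigma}.
\]
\end{lemma}

\begin{proof}
Let $r=c|x-y|$, with $c$ so small that $2r\le r_0$ and the balls $B_{2r}(x)$ and $B_{2r}(y)$ are disjoint. Given
$F\in L^2(B_{2r}(x))^n$, let $v\in H^1_0(\wi\Om)$ solve $\dive(\g_j\na v)=\dive F$. Then
$\|\na v\|_{L^2}\le C\|F\|_{L^2}$, and $v$ is harmonic in $B_{cd}(y)\subset B_r(y)$. Subtract from $v$ its Taylor
polynomial of degree $\lfloor\sigma\rfloor$ at $y$, which is harmonic. Interior estimates and \eqref{3.5} give
\[
\Big|\int F\cdot\na u_j^y\Big|=|(e\cdot\na)^mv(y)|\le Cd^{\sigma-m}[\na v]_{C^{\sigma-1}(B_{cd}(y))}
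\le Cd^{\sigma-m}r^{1-\sigma-n/2}\|F\|_{L^2}.
\]
By duality this bounds $\|\na u_j^y\|_{L^2(B_{2r}(x))}$. Now apply \eqref{3.5} to $u_j^y$ in $B_{2r}(x)$.
\end{proof}

\subsection{Propagation of smallness}\label{sec3.2}

We consider two profiles $\omega$, each with an exponent $b$:
\begin{equation}\label{3.6}
\omega(\tau)=L\tau,\quad b=\frac\pi{2\theta};\qquad\text{or}\qquad
\omega(\tau)=M_1\tau^{1+\beta},\quad b=1,
\end{equation}
where $M_1>0$ and $0<\beta<1$. For $0<R\le1$ put $W:=\{x:|x|<R,\ x_n>\omega(|x'|)\}$, and let
$B_0:=B_{R_1}(Re_n/4)$ be a ball contained in $W$. It is essential that the constant $C$ in the next lemma does not
depend on $t$.

\begin{lemma}\label{lem3.3}
There are $C,c,t_0>0$, depending only on $n,\omega,R,R_1$, with the following property. If $K$ is separately
harmonic, $|K|\le A$ in $W\times W$ and $|K|\le\eta\le A$ in $B_0\times B_0$, then
\[
|K(te_n,te_n)|\le CA(\eta/A)^{ct^b},\qquad0<t\le t_0.
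\]
\end{lemma}

\begin{proof}
Put $f(t):=K(te_n,te_n)$. We first continue $f$ to complex $t$. For $t_1\in\R$, $\tau\ge0$ and $d>0$ let
\[
Z:=\{|x'|<\tau+d,\ |x_n-t_1|<d\},\qquad Q:=\{\zeta\in\C:|\Rt\zeta-t_1|<d/4,\ |\I\zeta|<\tau+d/4\}.
\]
We claim that if $Z\subset W$, then $f$ extends holomorphically to $Q$, with
\begin{equation}\label{3.7}
|f|\le C(1+\tau/d)^{2n}\sup_{Z\times Z}|K|\quad\text{in }Q.
\end{equation}

Choose a cutoff $\chi$ with $|\pa^\alpha\chi|\le Cd^{-|\alpha|}$ which equals $1$ on the cylinder obtained by
replacing $d$ with $d/2$, and is supported in the one obtained by replacing $d$ with $3d/4$. For real $t\in Q$,
\begin{equation}\label{3.8}
f(t)=\iint\Phi(te_n-x)\,\Phi(te_n-y)\,\Delta_x\Delta_y\big(\chi(x)\chi(y)K(x,y)\big)\,dx\,dy.
\end{equation}
By interior estimates the last factor is bounded by $Cd^{-4}\sup_{Z\times Z}|K|$. It vanishes unless both $x$ and $y$
lie in the shell between the two cylinders. For $x$ in this shell, $|x_n-t_1|\ge d/2$ or $|x'|\ge\tau+d/2$.
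Hence, for $\zeta\in Q$, both factors of
\[
q(\zeta):=(\zeta-x_n)^2+|x'|^2=(\zeta-x_n+{\rm i}|x'|)(\zeta-x_n-{\rm i}|x'|)
\]
have modulus at least $d/4$. Since $Q$ is convex, $q$ has a holomorphic logarithm in $Q$ which is real on the real
axis and has imaginary part at most $2\pi$ in modulus.

If $n\ge3$, then $\Phi(te_n-x)=c_nq(t)^{1-n/2}$. If $n=2$, adding a constant to $\Phi$ does not change \eqref{3.8},
so we may use $-(4\pi)^{-1}\log(q(t)/d^2)$. In both cases this function extends holomorphically to $Q$ and is bounded
there by $Cd^{2-n}(1+\tau/d)$. As $|Z|\le Cd^n(1+\tau/d)^{n-1}$, the claim follows. Two such extensions agree where
both are defined, because the intersection of their rectangles meets the real axis.

Let $\omega_*=\omega$ for the first profile and $\omega_*=2\omega$ for the second, and put
\[
\mathcal W:=\{\zeta\in\C:|\zeta|<R/2,\ \Rt\zeta>\omega_*(|\I\zeta|)\}.
\]
Let $h>0$ be small. Take $d=h/(1+L)$ for the first profile and $d=h/(1+2M_1)$ for the second. For each
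$\zeta\in\mathcal W$, the cylinder $Z$ with $t_1=h+\Rt\zeta$ and $\tau=|\I\zeta|$ lies in $W$. By \eqref{3.7},
\[
g(\zeta):=(1+\zeta/h)^{-2n}f(h+\zeta)
\]
is holomorphic in $\mathcal W$ and $|g|\le CA$ there, with $C$ independent of $h$. Applying \eqref{3.7} to a cylinder
inside $B_0$, we also find a closed disc $\mathcal D\subset\mathcal W$ centred at $R/4$, independent of $h$, on which
$|g|\le C\eta$.

Let $\varpi$ be the harmonic measure of $\pa\mathcal D$ in $\mathcal W\setminus\mathcal D$. The two-constants theorem
gives $|g|\le CA(\eta/A)^\varpi$. Moreover, $\varpi(h)\ge ch^b$ for small $h>0$. For the first profile this follows
from Hopf's lemma, since $\zeta\mapsto\zeta^b$ maps the sector $\mathcal W$ onto a half-disc. For the second it is
Hopf's lemma at a boundary point of class $C^{1,\beta}$. Since $f(2h)=2^{2n}g(h)$, taking $h=t/2$ ends the proof.
\end{proof}

\section{Stability of the inverse problem}\label{sec4}

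We now bound the kernel $K_m$ from below and compare the result with Lemma \ref{lem3.3}. For Lipschitz inclusions the
source is placed at a distance comparable to $\delta$ from the interface. For smooth inclusions it is placed much
farther away.

\subsection{A coupled system of PDEs}\label{sec4.1}

Let $m=1$, so that $p=n$. Let $x\in\Om_0\setminus\ov{D_1}$, and let $B=B_r(x)$, with $r\le r_0/2$, be a ball which meets
$D_1$ but not $D_2$. In the small domain $D_0:=D_1\cap B$, the dipole fields $u_j:=u_j^x$ satisfy the coupled system
\begin{equation}\label{4.1}
\left\{\begin{array}{ll}
\dive(\g_1\na u_1)=0,\qquad\Delta u_2=0&\text{in }D_0,\\[1mm]
u_1-u_2=w^+,\qquad(\g_1\na u_1-\na u_2)\cdot\nu=\pa_\nu w^+&\text{on }\pa D_1\cap B.
\end{array}\right.
\end{equation}
Here $w:=u_1-u_2\in H^1_0(\wi\Om)$, $w^+$ is its restriction to $B\setminus\ov{D_1}$, and $\nu$ is the outward normal.
For exact data and an accessible point $x$ one has $w^+=0$, which is the situation of \cite{ZYZ19}. The next lemma is
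the a priori estimate that we need when the data are inexact.

\begin{lemma}\label{lem4.1}
With the above notation,
\[
\int_{D_0}|\na u_2|^2\le C\Big(|K_1(x,x)|+\int_{(D_1\cup D_2)\setminus B}|\na u_2|^2\Big).
\]
\end{lemma}

\begin{proof}
Put $J:=(\g_1-\g_2)\na u_2$. By \eqref{3.1}, $\int\g_1\na w\cdot\na v=-\int J\cdot\na v$ for all
$v\in H^1_0(\wi\Om)$. Taking $v=w$ gives
\[
K_1(x,x)=\int J\cdot\na u_2-\int\g_1\na w\cdot\na w,\qquad
0\le\int\g_1\na w\cdot\na w\le\int\g_1^{-1}J\cdot J.
\]
We obtain the monotonicity inequalities (cf.\ \cite{KSS97,Ik98})
\[
\int_{D_1\cup D_2}(\g_2-\g_2\g_1^{-1}\g_2)\na u_2\cdot\na u_2\le K_1(x,x)
\le\int_{D_1\cup D_2}(\g_1-\g_2)\na u_2\cdot\na u_2.
\]
In $D_0$ we have $\g_2=I$, and $D_0$ lies in a single component of $D_1$ by (A2). By (A3), either
$I-\g_1^{-1}\ge cI$ throughout $D_0$, or $\g_1-I\le-cI$ throughout $D_0$. Use the left inequality in the first case
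and the right one in the second.
\end{proof}

\begin{lemma}\label{lem4.2}
There are $M\ge2$ and $c>0$ such that $|K_1(x,x)|\ge c\rho^{-n}$ whenever
\[
\dist(x,D_1)=\rho>0,\qquad\dist(x,D_2)\ge M\rho,\qquad M\rho\le r_0/2.
\]
\end{lemma}

\begin{proof}
Take $B=B_{M\rho}(x)$. By \eqref{3.2}, both $\|\na w_2^x\|_{L^2}^2$ and the last integral in Lemma \ref{lem4.1} are at
most $C(M\rho)^{-n}$, with $C$ independent of $M$. By (A2), $|D_1\cap B_{2\rho}(x)|\ge c\rho^n$. Also
$|\na(e\cdot\na\Phi)(\xi)|\ge c|\xi|^{-n}$ for $\xi\ne0$, and $G_0-\Phi$ is smooth. Hence
\[
\int_{D_0}|\na u_2|^2\ge c\rho^{-n}-C(M\rho)^{-n}.
\]
For $M$ large the assertion follows from Lemma \ref{lem4.1}.
\end{proof}

\subsection{Stability in recovering a Lipschitz inclusion}\label{sec4.2}

\begin{theorem}\label{thm4.3}
If $(D_1,\g_1),(D_2,\g_2)\in\mathcal L$ satisfy \eqref{2.2}, then
\[
d_H(\ov{D_1},\ov{D_2})+d_H(\pa D_1,\pa D_2)\le C|\log\vep|^{-2\theta/\pi}.
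\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem2.2}(c) it is enough to estimate $\delta$, which we assume to be positive. After exchanging the
indices if necessary, there is $y\in\ov{D_1}$ with $\dist(y,D_2)=\delta$. We use $m=1$ and any fixed $e$.

Suppose first that $\delta\ge\delta_0$ for some fixed $\delta_0>0$. Join the centre of $B^*$ to $y$ by the path of
Lemma \ref{lem2.2}(a) for $D_2$, with $\rho_2\le r_0/2$. Stop it at the first point $x$ with
$\dist(x,D_1)=\rho:=\rho_2/M$. Lemmas \ref{lem4.2} and \ref{lem3.1}(a) give $c\le|K_1(x,x)|\le C\vep^\vartheta$.
Thus $\vep$ is bounded below in terms of $\delta_0$, and the estimate holds because $\Om$ is bounded. We may therefore
assume that $\delta$ is as small as we please.

Use the coordinates of (A2) for $D_2$ at a point nearest to $y$. Then $y_n-\varphi(y')\ge\delta$, and
Lemma \ref{lem2.2}(b) gives
\begin{equation}\label{4.2}
\dist(y+v,D_2)\ge(\delta+v_n-L|v'|)/L_1,\qquad|v|<r_0/3.
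\end{equation}
Let $W$ be the cone of Lemma \ref{lem3.3} with $R=r_0/4$, and put $y_1:=y+4L_1\delta e_n$. By \eqref{4.2}, $y_1+W$ is
at distance at least $4\delta$ from $D_2$, and hence at least $3\delta$ from $D_1$. For $|v|,|\wi v|\le\delta$ consider
\[
K(\xi,\wi\xi):=K_1(y_1+v+\xi,\ y_1+\wi v+\wi\xi),\qquad\xi,\wi\xi\in W.
\]
By \eqref{3.4}, $|K|\le C\delta^{-n}$. The point $y_1+Re_n/4$ is at distance at least $R/(4L_1)$ from $D_2$, so
Lemma \ref{lem3.1}(b) gives $|K|\le C\vep^\vartheta$ in $B_0\times B_0$ for a fixed ball $B_0$. Lemma \ref{lem3.3} with
$t=\delta$ and $b=\pi/(2\theta)$ now yields
\begin{equation}\label{4.3}
|K_1|\le C\delta^{-n}\vep^{c\delta^b}\quad\text{in }B_\delta(y_2)\times B_\delta(y_2),\qquad y_2:=y_1+\delta e_n.
\end{equation}

Put $\rho:=\delta/(L_1M)$. Move along the segment from $y_2$ to $y$, and stop at the first point $x$ with
$\dist(x,D_1)=\rho$. By \eqref{4.2}, the whole segment is at distance at least $M\rho$ from $D_2$. Thus the part
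between $y_2$ and $x$ has length at most $C\rho$ and stays at distance at least $\rho$ from both inclusions. By
Lemma \ref{lem2.1} and \eqref{3.4}, the bound \eqref{4.3} holds at $(x,x)$ with new constants. Comparing it with
Lemma \ref{lem4.2}, we find
\[
c\delta^{-n}\le|K_1(x,x)|\le C\delta^{-n}\vep^{c\delta^b}.
\]
Hence $\delta^b|\log\vep|\le C$, as required.
\end{proof}

\subsection{Stability in recovering a smooth inclusion}\label{sec4.3}

\begin{theorem}\label{thm4.4}
Let $s>1$. If $(D_1,\g_1),(D_2,\g_2)\in\mathcal C^s$ satisfy \eqref{2.2}, with $\g_j=k_jI$ in $D_j$, then
\[
d_H(\pa D_1,\pa D_2)\le C|\log\vep|^{-s},\qquad
\max_{\pa D_1\cup\pa D_2}|k_1-k_2|\le C|\log\vep|^{1-s}.
\]
\end{theorem}

\begin{proof}
We may assume that $\vep$ is small, and then $\delta$ is small by Theorem \ref{thm4.3}. Write $s=l+\alpha$ as in
Subsection \ref{sec2.1}. Put $\beta:=\min(s-1,1/2)$ and $a:=k_1-k_2$, and fix an integer $m>s$.

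Let $z\in\pa D_2$, and use the coordinates of (A4) at $z$. By Lemma \ref{lem2.2}(c) there is a point of $\pa D_1$ within
$C\delta$ of $z$. The outward normals at these two points differ by at most $C\delta^{\beta/(1+\beta)}$. Otherwise, at
distance $\delta^{1/(1+\beta)}$ from $z$, we would find a point of one inclusion farther than $\delta$ from the other.
Consequently, in a ball $B_{r_1}(0)$ of fixed radius,
\begin{equation}\label{4.4}
D_j=\{x_n<\varphi_j(x')\},\quad\|\varphi_j\|_{C^s}\le C,\quad|\varphi_1-\varphi_2|\le C\delta,\quad
|\varphi_2(x')|\le C|x'|^{1+\beta}.
\end{equation}

We measure the difference of the two media at the scale $h$ by
\[
\cN(h):=\frac\delta h+\max\{|a(x)|:\dist(x,\pa D_2)\le h\}.
\]
We shall prove that there is a constant $T\ge1$ such that
\begin{equation}\label{4.5}
\cN(h)\le Th^{s-1}\qquad\text{whenever}\quad T\max(\delta,|\log\vep|^{-1})\le h\le1/T.
\end{equation}
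This implies the theorem. Indeed, take $h=T\max(\delta,|\log\vep|^{-1})$, so that $\delta\le Th^s$. If $h=T\delta$,
then $\delta\le T^{s+1}\delta^s$, which is impossible for small $\delta>0$. Hence $h=T/|\log\vep|$, and both estimates
follow from \eqref{4.5} and Lemma \ref{lem2.2}(c).

Suppose that \eqref{4.5} fails for every $T$. Then there is a sequence of pairs of media, errors $\vep$ and scales $h$
along which, with $\cN=\cN(h)$,
\begin{equation}\label{4.6}
h\to0,\qquad\delta/h\to0,\qquad h|\log\vep|\to\infty,\qquad h^{s-1}/\cN\to0.
\end{equation}
We omit the index of the sequence and pass to subsequences without comment.

\emph{Step 1: a bound for the kernel proportional to $\cN$.}
At any $z\in\pa D_2$, the Taylor polynomial of $a$ of degree $l-1$ is bounded on $B_h(z)$ by $\cN+Ch^{s-1}\le2\cN$.
Therefore
\begin{equation}\label{4.7}
|a(x)|\le C\cN\,\big(1+\dist(x,\pa D_2)/h\big)^{s-1},\qquad x\in\R^n.
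\end{equation}
Let $y\in\Om_0$, $d:=\dist(y,D_1\cup D_2)\ge h$ and $r\ge d$. The symmetric difference of $D_1$ and $D_2$ lies within
$C\delta$ of $\pa D_2$. Its part in $B_{2r}(y)$ thus has measure at most $C\delta r^{n-1}\le C\cN r^n$. Points of
$D_2\cap B_{2r}(y)$ are within $2r$ of $\pa D_2$. With \eqref{4.7} this gives
\[
\int_{B_{2r}(y)}|\g_1-\g_2|\,dx\le C\cN\,(r/h)^{s-1}r^n.
\]
By Lemma \ref{lem3.2},
\[
\int_{r\le|x-y|<2r}|\g_1-\g_2|\,|\na u_j^y|^2dx
\le C\cN\Big(\frac dh\Big)^{s-1}d^{-p}\Big(\frac rd\Big)^{s+1-n-2\sigma}\le C\cN h^{-p}\,\frac dr,
\]
where we used $p>s-1$ and $2\sigma>s$. Summing over dyadic shells, we obtain
\begin{equation}\label{4.8}
\int_{|x-y|\ge\mu d}|\g_1-\g_2|\,|\na u_j^y|^2dx\le C\mu^{-1}\cN h^{-p},\qquad\mu\ge1.
\end{equation}
Taking $\mu=1$ and using the Cauchy--Schwarz inequality in \eqref{3.3}, we find
\begin{equation}\label{4.9}
|K_m(x,y)|\le C\cN h^{-p}\quad\text{if $x,y\in\Om_0$ are at distance at least $h$ from $D_1\cup D_2$}.
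\end{equation}

\emph{Step 2: the choice of the boundary point.}
If $\delta/h\ge\cN/2$, choose $z\in\pa D_2$ within $C\delta$ of a point at which $d_H(\ov{D_1},\ov{D_2})$ is attained.
In the coordinates \eqref{4.4} there is then $x'$ with $|x'|\le C\delta$ and $|\varphi_1(x')-\varphi_2(x')|\ge\delta$.
Otherwise there is a point within $h$ of $\pa D_2$ where $|a|\ge\cN/2$, and we let $z$ be a nearest point of $\pa D_2$.
From now on we use the coordinates at $z$ and take $e=e_n$.

Consider the rescaled functions
\[
\psi(x'):=\frac{(\varphi_1-\varphi_2)(hx')}{h\cN},\qquad\wi a(x):=\frac{a(hx)}{\cN}.
\]
By \eqref{4.4}, $\psi$ is uniformly bounded, and by \eqref{4.7}, $\wi a$ is uniformly bounded on compact sets. The
seminorms $[\psi]_{C^s}$ and $[\wi a]_{C^{s-1}}$ are $O(h^{s-1}/\cN)$ and tend to zero. Hence both functions converge
locally uniformly to polynomials, of degree at most $l$ and $l-1$ respectively. The limit of $\psi$ is bounded, so it
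is a constant $\psi_0$. The limit of $\wi a$ is bounded by $1$ in the slab $|x_n|<1$, so it is a polynomial $P(x_n)$ in
the last variable only. By the choice of $z$,
\begin{equation}\label{4.10}
\psi_0\ne0\quad\text{or}\quad P\not\equiv0.
\end{equation}

We may also assume that $k_j(z)\to\kappa_j$. By (A3), $\kappa_j>0$ and $\kappa_j\ne1$. If $\psi_0\ne0$, then
$\cN\le C\delta/h\to0$, because $|\psi|\le C\delta/(h\cN)$. In that case $\kappa_1=\kappa_2$.

\emph{Step 3: the kernel is small.}
Use the second profile in \eqref{3.6}, with $M_1$ large and $R=r_1/2$. By \eqref{4.4} and \eqref{4.6}, the set
$3he_n+W$ is at distance at least $h$ from $D_1\cup D_2$. There \eqref{4.9} holds, and its right-hand side tends to
infinity because $\cN\ge h^{s-1}$. Lemma \ref{lem3.1}(b) gives $|K_m|\le C\vep^\vartheta$ when both variables lie in
$3he_n+B_0$, for a fixed ball $B_0$. By Lemma \ref{lem3.3} with $b=1$ and by \eqref{4.6}, for each fixed $t>3$,
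\begin{equation}\label{4.11}
\cN^{-1}h^p\,|K_m(hte_n,hte_n)|\le C\vep^{c(t-3)h}\longrightarrow0.
\end{equation}

\emph{Step 4: the limit of the kernel.}
Fix $t>3$ and put
\[
U_j(x):=h^{m+n-2}u_j^{hte_n}(hx),\qquad V(x):=\pa_t^m\Phi(x-te_n).
\]
By \eqref{3.2}, $\na(U_j-V)$ is the sum of a term bounded in $L^2$ and a term that tends to zero locally uniformly.
Let $\g_j^\infty$ equal $\kappa_j$ for $x_n<0$ and $1$ for $x_n>0$. By \eqref{3.1}, every weak limit is the gradient
of a finite energy solution of
\[
\dive(\g_j^\infty\na w)=-\dive\big((\g_j^\infty-1)\na V\big)\quad\text{in }\R^n.
\]
This solution is unique up to a constant and is given by the method of images. Thus $\na U_j\to\na U_j^\infty$, where
\[
U_j^\infty=\frac{2V}{1+\kappa_j}\quad(x_n<0),\qquad
U_j^\infty=V+\frac{1-\kappa_j}{1+\kappa_j}V(x',-x_n)\quad(x_n>0).
\]
The rescaled interfaces tend to $\{x_n=0\}$ locally in $C^1$. By \eqref{3.5} and the Arzel\`a--Ascoli theorem, the
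gradients converge locally uniformly away from $te_n$ on each side of the $j$th interface, up to the interface.

After the change of variables, the quantity in \eqref{4.11} is the modulus of
\[
\int\cN^{-1}(\g_1-\g_2)(hx)\,\na U_1\cdot\na U_2\,dx.
\]
By \eqref{4.8}, the part of this integral outside a large ball is uniformly small. On the rescaled set $D_1\cap D_2$
the first factor is $\wi a$, which tends to $P$. What remains is the layer between the two rescaled interfaces, whose
signed thickness is $\cN\psi$. Its contribution tends to zero if $\psi_0=0$.

If $\psi_0>0$, then on bounded sets the layer lies inside the first inclusion and outside the second. There
$\g_1-\g_2$ tends to $\kappa_1-1$, while $\na U_1$ tends to its interior limit and $\na U_2$ to its exterior limit.
If $\psi_0<0$, the sides are exchanged and $\g_1-\g_2$ tends to $1-\kappa_1$. In both cases the tangential derivatives
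have the same limits on the two sides, and the exterior normal derivative is $\kappa_1$ times the interior one.
Dividing by $4(1+\kappa_1)^{-1}(1+\kappa_2)^{-1}$, we conclude from \eqref{4.11} that
\begin{equation}\label{4.12}
\psi_0(\kappa_1-1)\int_{x_n=0}\big(|\na_{x'}V|^2+\kappa_1|\pa_nV|^2\big)dx'+\int_{x_n<0}P(x_n)|\na V|^2dx=0
\end{equation}
for every $t>3$.

The function $\na V$ is homogeneous of degree $1-n-m$ in $x-te_n$. Hence the first integral in \eqref{4.12} equals
$c_*t^{-p-1}$ with $c_*>0$, and $\int|\na V|^2dx'$ is a positive multiple of $(t-x_n)^{-p-1}$. Write
$P(x_n)=\sum_{i=0}^{l-1}P_i(-x_n)^i$. Since $l-1<p$, equation \eqref{4.12} becomes
\[
c_*\psi_0(\kappa_1-1)\,t^{-p-1}+\sum_{i=0}^{l-1}c_iP_i\,t^{i-p}=0,\qquad t>3,
\]
with all $c_i>0$. The powers of $t$ are distinct and $\kappa_1\ne1$, so $\psi_0=0$ and $P\equiv0$. This contradicts
\eqref{4.10} and proves \eqref{4.5}.
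\end{proof}

\section{Optimality of the exponents}\label{sec5}

In this section $\lambda$ is taken large and $r_0$ small, so that the classes contain the fixed configurations that
we perturb. The first example uses a rapid angular oscillation, as in \cite{M01}. It compares an oscillating medium
with a rotated copy of itself.

\begin{theorem}\label{thm5.1}
Let $n\ge2$ and $s>1$. For every large integer $N$ there are two pairs in $\mathcal C^s$, both with $k\equiv2$, such that
\[
d_H(\pa D_1,\pa D_2)\ge cN^{-s},\qquad\|\Lambda_{\g_1}-\Lambda_{\g_2}\|\le Ce^{-cN}.
\]
There are also two pairs with $D_1=D_2$, the same bound on the data, and $\max_{\pa D_1}|k_1-k_2|\ge cN^{1-s}$.
Hence neither exponent in Theorem \ref{thm4.4} can be increased.
\end{theorem}

\begin{proof}
Assume that the closure of $B:=B_{2R}(0)$ lies in $\Om$, and let $Y_N(x):=|x|^{-N}\Rt(x_1+{\rm i}x_2)^N$. On a fixed
annulus its derivatives of order $i$ are $O(N^i)$. For a small fixed $c_0>0$, take either
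\[
D_j=\{|x|<R(1+(-1)^jc_0N^{-s}Y_N(x))\},\qquad k_j=2,
\]
or
\[
D_j=B_R(0),\qquad k_j=2+(-1)^jc_0N^{1-s}\chi(|x|)Y_N(x),
\]
where $\chi$ is a smooth cutoff supported near $R$ with $\chi(R)=1$. These pairs belong to $\mathcal C^s$, the
inclusions lie in $B_{3R/2}(0)$, and the stated lower bounds hold. In both cases the rotation by $\pi/N$ in the
$(x_1,x_2)$-plane exchanges $\g_1$ and $\g_2$.

Let $T_j$ be the difference between the full Dirichlet-to-Neumann maps of $\g_j$ and of $I$ on $\pa B$. Suppose that
$f$ contains only spherical harmonics of degree at least $N/2$. Its harmonic extension $u$ satisfies
$\|\na u\|_{L^2(B_{3R/2})}\le(3/4)^{N/2}\|\na u\|_{L^2(B)}$. By \eqref{2.1} in $B$,
\[
|\langle T_jf,g\rangle|\le C(3/4)^{N/2}\|f\|_{H^{1/2}}\|g\|_{H^{1/2}}\qquad\text{for all }g.
\]
By symmetry the same bound holds when $g$ contains only such harmonics.

The harmonics of degree less than $N/2$ are spanned by functions with a single angular frequency in the
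$(x_1,x_2)$-plane, of modulus less than $N/2$. Let $f$ and $g$ have such frequencies $q$ and $q'$. Since $\g_j$ is
invariant under the rotation by $2\pi/N$, the bilinear pairing $\langle T_jf,g\rangle$ vanishes unless $N$ divides
$q+q'$, that is, unless $q+q'=0$. In that case it is unchanged by every rotation of the plane, and so
$\langle T_1f,g\rangle=\langle T_2f,g\rangle$. Thus $\|T_1-T_2\|\le Ce^{-cN}$.

Finally, for solutions $u_j$ in $\Om$, the right-hand side of \eqref{2.1} equals
$\langle(T_1-T_2)u_1|_{\pa B},u_2|_{\pa B}\rangle$. This gives the bound for $\Lambda_{\g_1}-\Lambda_{\g_2}$.
\end{proof}

The second example uses the invariance of the Dirichlet-to-Neumann map under changes of variables \cite{KV84}.

\begin{theorem}\label{thm5.2}
Let $n=2$, $\theta<\theta'<\pi/2$ and $b'=\pi/(2\theta')$. If $r_0$ is sufficiently small, then for every small $h>0$
there are two pairs in $\mathcal L$ such that
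\[
d_H(\pa D_1,\pa D_2)\ge ch,\qquad\|\Lambda_{\g_1}-\Lambda_{\g_2}\|\le C\exp(-h^{-b'}/2).
\]
Here $r_0$, $c$ and $C$ depend also on $\theta'$. Hence, in the plane, the exponent $2\theta/\pi$ in
Theorem \ref{thm4.3} cannot be replaced by any larger number.
\end{theorem}

\begin{proof}
Identify $\R^2$ with $\C$. Put $q(z):=z/(z+1)$ and
\[
D_1:=\{z\ne0,-1:|\arg q(z)|>\theta'\},\qquad\g_1:=2I\ \text{in }D_1,\qquad\g_1:=I\ \text{elsewhere}.
\]
The set $D_1$ is the union of two overlapping discs whose boundaries meet at $0$ and $-1$. At these points its
exterior has the angle $2\theta'$. For small $r_0$ it therefore satisfies (A2) with a constant strictly less than
$L=\cot\theta$. Choose $R$ so that $\ov{D_1}\subset B_R(0)$ and $\Rt q^{b'}\ge1/2$ for $|z|\ge R$. After a similarity
transformation of $\Om$ we may assume that $B_{3R}(0)\subset\Om$.

For $0<h\le1$ define, outside $D_1$,
\[
F(z):=h\,f\big(q(z)/h\big),\qquad f(w):=e^{-w^{b'}}(1+w^{b'})^{-2}.
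\]
In the sector $|\arg w|\le\theta'$ we have $\Rt w^{b'}\ge0$, and so
$|f'(w)|\le C(1+|w|)^{-b'-1}\le C(1+|w|)^{-2}$. Since $q'=(1-q)^2$, it follows that $|F'|\le C$, uniformly in $h$.
Moreover,
\[
F(0)=h,\qquad|F|+|F'|\le C\exp(-h^{-b'}/2)\quad\text{for }|z|\ge R.
\]
Any two points outside $D_1$ can be joined outside $D_1$ by a path of length at most $C$ times their distance. Hence
$F$ is uniformly Lipschitz there. We extend it to $\C$ with a comparable Lipschitz constant.

Let $\chi$ be a smooth cutoff which equals $1$ on $B_R(0)$ and is supported in $B_{2R}(0)$. For a small fixed
$c_0>0$, the map $\Psi(z):=z+c_0\chi(z)F(z)$ is bi-Lipschitz, satisfies $|D\Psi-I|\le Cc_0$, and is the identity outside
$B_{2R}(0)$. The conductivity
\[
\wi\g:=\frac{D\Psi\,\g_1\,D\Psi^T}{\det D\Psi}\circ\Psi^{-1}
\]
has the same Dirichlet-to-Neumann map as $\g_1$. Put $D_2:=\Psi(D_1)$, and let $\g_2:=\wi\g$ in $D_2$ and $\g_2:=I$
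elsewhere. For small $c_0$ the pair $(D_2,\g_2)$ belongs to $\mathcal L$, since $\g_2=2I+O(c_0)$ in $D_2$ and the
Lipschitz constant of the boundary changes by $O(c_0)$.

The map $\Psi$ is conformal in $B_R(0)\setminus\ov{D_1}$, so $\wi\g=I$ on the image of this set. For $|z|\ge R$ we have
$|D\Psi-I|\le C\exp(-h^{-b'}/2)$. Therefore $\|\g_2-\wi\g\|_{L^\infty}\le C\exp(-h^{-b'}/2)$, and \eqref{2.1} gives the
bound on the data. On the other hand, $\Psi(0)=c_0h$ belongs to $\pa D_2$ and lies on the axis of the exterior angle of
$D_1$ at $0$. Its distance from $D_1$ is at least $ch$.

These pairs exclude every exponent greater than $1/b'=2\theta'/\pi$, and $\theta'$ can be taken arbitrarily close to
$\theta$.
\end{proof}

\begin{remark}\rm
The first construction in the proof of Theorem \ref{thm5.1}, with $s=1$ and $c_0$ small, gives pairs in $\mathcal L$.
For $n\ge3$ the best exponent in Theorem \ref{thm4.3} therefore lies in $[2\theta/\pi,1]$, and we have not determined
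it. The example of Theorem \ref{thm5.2} uses the freedom to vary the conductivity inside the inclusion. It does not
decide the best exponent for Lipschitz inclusions of a known constant conductivity.
\end{remark}

\end{document}
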